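\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathbb I}
\newcommand{\Iin}{I_{\max}^{(0)}}
\newcommand{\Idyn}{I_{\max}^{(\mathrm{dyn})}}

\title{A square law for rogue waves in the random dam-break problem for the Kundu--Eckhaus equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the highest waves generated by randomly perturbed box data for the Kundu--Eckhaus equation with nonzero parameter. The perturbation strength and the observation time are arbitrary and fixed. Let $a=0,1,2$ for uniform, Gaussian and Laplace perturbations, respectively. We prove that, as the box half-width $l$ increases, the evolution raises the maximum intensity from $(\log l)^{a+o(1)}$ to $(\log l)^{2a+o(1)}$. The amplification factor is $(\log l)^{a+o(1)}$. These laws hold in probability and in mean. In wide boxes, Laplace perturbations thus give both the highest waves and the strongest amplification, which reverses the ordering of the amplification factors found numerically for $l=25$. For a fixed box, the maximum intensity exceeds $z$ with probability $\exp(-z^{1/2+o(1)})$ for Gaussian perturbations and $\exp(-z^{1/4+o(1)})$ for Laplace perturbations. The exponents are attained by self-steepening of the initial peaks.
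\end{abstract}

\section{Introduction}\label{s1}

A central question about rogue waves is how strongly nonlinear evolution enlarges the extremes of a random field. Dematteis et al.~\cite{DGV} treated it as a large deviation problem. For the weakly nonlinear Schr\"odinger (NLS) equation with Gaussian data, Gaussian amplitude tails were proved in Refs.~\cite{GGKS,LW,FY}. Xu and Li~\cite{XL} showed that the Gaussian rate can fail at longer times for quasi-periodic data. Extreme waves have also been constructed from random solitons whose norming constants are chosen to synchronize them \cite{GGJ,GMM}.

In the dam-break problem, the initial field is confined to a box. For the focusing NLS equation with a constant box, the waves emitted by the edges and their interaction were analyzed in Refs.~\cite{JM,EKT}. The Kundu--Eckhaus (KE) equation \cite{Kundu,CE},
\begin{equation}
iu_t+u_{xx}+2|u|^2u+4\beta^2|u|^4u-4i\beta(|u|^2)_xu=0,\qquad\beta\in\R,\label{KE}
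\end{equation}
reduces to the NLS equation under a gauge transformation. Sun, Wang and Qiu~\cite{SWQ} showed that $\beta$ only translates the intensity of a constant box. They then simulated a box of half-width $l=25$ with uniform, Gaussian and Laplace perturbations. Strong Laplace perturbations gave the largest mean maximum intensity and the smallest mean amplification relative to the initial maximum.

To our knowledge, neither comparison has been studied rigorously, and the results above do not apply to these fully nonlinear, discontinuous and non-Gaussian data. In this paper, we find the growth exponents of both quantities for all three distributions (Theorem~\ref{T1}). In a wide box, the maximum intensity is the square of its initial value, up to a factor $(\log l)^{o(1)}$. This proves the first ordering of Ref.~\cite{SWQ} for large $l$ and shows that the second is eventually reversed. We also find the Gaussian and Laplace tail exponents for every fixed box, including $l=25$ (Theorem~\ref{T2}).

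The proofs require amplitude estimates that do not depend on $l$. The difficulty is the infinite speed of propagation, discussed for bounded data by Dodson et al.~\cite{DSS}. Kotani et al.~\cite{KWXZ} used Weyl functions to construct global NLS solutions from smooth bounded data. We also use Weyl functions, and we place the transfer matrix between two spectral contours as in the robust inverse scattering transform of Bilman and Miller~\cite{BM}. The lower bounds use weakly nonlinear geometric optics; see Ref.~\cite{Carles} for this method and for focusing at a point.

Section~\ref{s2} states the amplitude estimates, which are proved in Appendix~\ref{appA}. Section~\ref{s3} describes the focusing of a tall real pulse. Section~\ref{s4} derives the statistical laws, and Section~\ref{s5} discusses their scope.

\section{Gauge correspondence and amplitude estimates}\label{s2}

In this section, we pass to the NLS equation and bound the solution in terms of local properties of its initial data. We write $X\lesssim Y$ for $X\le CY$. The positive constants $c$ and $C$ may change from line to line.

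\subsection{The chirp of real initial data}

The focusing NLS equation
\begin{equation}
iq_t+q_{xx}+2|q|^2q=0\label{NLS}
\end{equation}
is globally well posed in $L^2(\R)$ \cite{Tsutsumi}. As in Ref.~\cite{SWQ}, the corresponding solution of Equation~\eqref{KE} is
\[
u=q\exp\Big(2i\beta\int_{-\infty}^x|q|^2\Big),\qquad |u|=|q|.
\]
For a real function $v$ and a bounded interval $\mathcal B$, let $u[v]$ denote the KE solution with initial data $v\mathbf 1_{\mathcal B}$. Up to a constant phase, the NLS data are
\begin{equation}
q_0=\mathbf 1_{\mathcal B}\,v\,e^{-i\Theta},\qquad\Theta(x)=2\beta\int_0^xv^2.\label{chirp}
\end{equation}
The local group velocity is $-4\beta v(x)^2$. It gives a uniform drift when $v$ is constant, but it compresses one flank of a peak of $v$.

\subsection{Estimates independent of the box width}

Fix $\rho\ge1$, and let $1\le H\le K^{1/2}$. A real function $v$ on $\R$ with Lipschitz derivative is called \emph{$(H,K)$-admissible} if
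\begin{equation}
|v|\le H,\qquad|v'|+|v''|\le K^{2/3},\qquad\operatorname{Var}_{[x,x+1]}v''\le K,\qquad\int_x^{x+K}v^2\le\rho K\label{adm}
\end{equation}
for all $x$. Jumps of $v''$ are allowed because they occur for Laplace perturbations.

\begin{proposition}\label{P1}
Let $\beta\in\R$ and $T>0$. There are constants $C_*$ and $K_0$, depending only on $\beta$, $\rho$ and $T$, such that the following statements hold for $K\ge K_0$, $0<t\le T$, every box $\mathcal B$ and all $(H,K)$-admissible functions $v,v_1,v_2$.
\begin{enumerate}
\item[(i)] $\|u[v](\cdot,t)\|_\infty\le C_*K$.
\item[(ii)] If $v_1=v_2$ on an interval, then
\[
\big||u[v_1](x,t)|-|u[v_2](x,t)|\big|\le C_*H\log K
\]
for almost every $x$ at distance greater than $C_*Kt$ from the complement of that interval.
\item[(iii)] If $V\ge1$ and $\int_x^{x+1}|v'|\le V$ for all $x$, then $\|u[v](\cdot,t)\|_\infty\le e^{CV}\log K$, where $C$ depends only on $\beta$, $\rho$, $T$ and $H$.
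\end{enumerate}
\end{proposition}

Parts (i) and (iii) give the upper bounds for unbounded and bounded perturbations, respectively. Part (ii) shows that a focusing event is not destroyed by the distant field or by radiation from the edges.

\section{Deterministic focusing by self-steepening}\label{s3}

In this section, we show that a real pulse of height $h$ can reach an amplitude close to $h^2$. The slope of its intensity must have a very flat maximum, so that many rays meet almost simultaneously. Since the reflection $x\mapsto-x$ changes the sign of $\beta$, we take $\beta>0$.

\begin{proposition}\label{P2}
Fix an integer $k\ge4$ and constants $B\ge90/\beta$ and $C_0\ge1$, and let $h$ be sufficiently large. Let $f\in C_c^\infty(-1,1)$ be real, with $|f|\le2$, $f(0)\ge1/2$ and $\|f\|_{C^4}\le C_0$. Suppose that $P=1-(f^2)'/B$ satisfies
\begin{equation}
P(y)\ge C_0^{-1}y^{2k}-C_0h^{-3},\qquad|P^{(n)}(y)|\le C_0\big(|y|^{2k-n}+h^{-3}\big)\label{flat}
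\end{equation}
for $|y|\le1$ and $0\le n\le3$. Then the KE solution with initial data $hf$ satisfies $|u(x,t)|\ge ch^{2-3/k}$ at some point with
\[
|x|\le\frac4B,\qquad0<t<t_*:=\frac1{4\beta Bh^2}.
\]
\end{proposition}

\begin{proof}
Set $\tau=t/t_*$, $s=1-\tau$ and $\omega=h^{1/k}$. We consider the times for which $s\ge s_0:=\omega^6h^{-2}$. The rays and their Jacobian are
\[
X(y,t)=y-4\beta h^2f(y)^2t,\qquad\mathcal J=X_y=s+\tau P(y).
\]
Equation~\eqref{flat} and the inequality $|y|^{2k-n}\le\omega^n(y^{2k}+h^{-2})$ give
\begin{equation}
\mathcal J\ge s(1-C_0/h),\qquad|\partial_y^n\mathcal J|\lesssim\omega^n\mathcal J\quad(n\le3).\label{jac}
\end{equation}
Hence $S_t+S_x^2=0$ has a smooth solution with $S_x(X,t)=-2\beta h^2f(y)^2$, whose initial value is the phase of $q_0$. Since $2S_{xx}=(P-1)/(t_*\mathcal J)$,
\begin{equation}
-2t_*S_{xx}\le\frac{1+C/h}s,\qquad t_*|S_{xxx}|\lesssim\frac\omega{s^2}.\label{Sxx}
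\end{equation}

Define the approximate envelope by
\[
b(X(y,t),t)=hf(y)\,\mathcal J^{-1/2}\exp\Big(2ih^2f(y)^2\int_0^t\frac{dt'}{\mathcal J(y,t')}\Big).
\]
It solves $b_t+2S_xb_x+S_{xx}b=2i|b|^2b$. The $n$th $y$-derivative of its phase is $O(\omega^n\log h)$. Using $\log h\le\omega$, $\partial_x=\mathcal J^{-1}\partial_y$ and Equation~\eqref{jac}, we obtain
\begin{equation}
\|b\|_\infty^2\le\frac{8h^2}s,\qquad\|b_x\|_\infty\lesssim\frac{h\omega^2}{s^{3/2}},\qquad\|\partial_x^nb\|_2\lesssim h\Big(\frac{\omega^2}s\Big)^n\quad(n\le3).\label{best}
\end{equation}
Write $q=(b+w)e^{iS}$. Then $w(\cdot,0)=0$ and
\[
w_t+2S_xw_x+S_{xx}w=iw_{xx}+2i\big(|b+w|^2(b+w)-|b|^2b\big)+ib_{xx}.
\]

Suppose that $\|w\|_\infty^2\le h^2/s$ on an initial time interval. There the cubic term has Lipschitz constant at most $90h^2/s\le1/(4t_*s)$. The operator $2S_x\partial_x+S_{xx}$ is skew-symmetric, and differentiation in $x$ adds $2S_{xx}w_x+S_{xxx}w$ to the left-hand side. For $A_0=\|w\|_2$ and $A_1=s\omega^{-2}\|w_x\|_2$, Equations~\eqref{Sxx} and \eqref{best} therefore give
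\[
\frac{dA_0}{d\tau}\le\frac{A_0}{2s}+\frac{C\omega^4}{hs^2},\qquad
\frac{dA_1}{d\tau}\le\frac{A_1}{2s}+\frac{CA_0}s+\frac{C\omega^4}{hs^2}.
\]
Here the factor $s$ in $A_1$ cancels the leading term $1/s$ in Equation~\eqref{Sxx}. Integration yields $A_0+A_1\lesssim\omega^4/(hs)$. Thus, for $s\ge s_0$,
\[
\|w\|_\infty^2\le\|w\|_2\|w_x\|_2\lesssim\frac{\omega^{10}}{h^2s^3}\le\omega^{-2}\,\frac{h^2}s.
\]
By continuity, this estimate holds up to $s=s_0$. At that time, $|b(X(0,t),t)|^2\ge h^2/(8s_0)=h^{4-6/k}/8$ and $|X(0,t)|\le4/B$, while $w$ is negligible.
\end{proof}

\section{Random perturbations and extreme-value statistics}\label{s4}

In this section, we apply the two propositions to the random data of Ref.~\cite{SWQ}. The parameters $\beta\ne0$, $\epsilon>0$ and $T>0$ are fixed, and constants may depend on them.

\subsection{Random initial data}

Let $Z$ be the centered stationary Gaussian field with covariance $e^{-(x-x')^2}$, and let $\Phi$ be the standard Gaussian distribution function. We take
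\[
u(x,0)=\big(1+\epsilon\eta_j(x)\big)\mathbf 1_{[-l,l]}(x),\qquad\eta_j=g_j(Z),\qquad j=U,G,L,
\]
where
\[
g_U(z)=\sqrt3\,(2\Phi(z)-1),\qquad g_G(z)=z,\qquad g_L(z)=-\frac{\operatorname{sgn}z}{\sqrt2}\log\big(2-2\Phi(|z|)\big).
\]
The marginals are uniform, Gaussian and Laplace, with mean zero and variance one. No finite-sample recentering or rescaling is applied. The function $|g_j(z)|$ grows like $|z|^{a}$, with
\[
a=0\quad(j=U),\qquad a=1\quad(j=G),\qquad a=2\quad(j=L).
\]
We use two standard representations of the law of $Z$:
\begin{equation}
Z(x)=\Big(\frac4\pi\Big)^{1/4}\int e^{-2(x-x')^2}d\mathcal W(x'),\qquad
Z(x)=\sum_{n\ge0}\zeta_n\phi_n(x),\quad\phi_n(x)=\frac{(\sqrt2x)^n}{\sqrt{n!}}e^{-x^2}.\label{rep}
\end{equation}
Here $d\mathcal W$ is white noise and the $\zeta_n$ are independent standard Gaussian variables.

For $R>1$, let $\chi_R$ be a smooth cutoff with values in $[0,1]$, equal to one on $[-R+1,R-1]$ and supported in $[-R,R]$. We choose these cutoffs with uniformly bounded $C^3$ norms. The next lemma is proved in Appendix~\ref{appB}.

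\begin{lemma}\label{L1}
Let $\Lambda$ be sufficiently large. Outside an event of probability at most $C(1+l)e^{-\Lambda}$, all functions $v=\chi_R(\cdot-x_0)(1+\epsilon\eta_j)$ with $|x_0|+R\le l+1$ are $(H,K)$-admissible, where
\[
H=C\Lambda^{a/2},\quad K=H^2\quad(j=G,L),\qquad\qquad H=C,\quad K=\Lambda^2\quad(j=U).
\]
For $j=U$, they also satisfy $\int_x^{x+1}|v'|\le C\log\Lambda/\log\log\Lambda$ for all $x$. The constants $C$ and $\rho$ depend only on $\epsilon$.
\end{lemma}

\subsection{Maximum intensity and relative amplification}

Following Ref.~\cite{SWQ}, define
\[
\Iin=\|u(\cdot,0)\|_\infty^2,\qquad\Idyn=\sup_{0<t\le T}\|u(\cdot,t)\|_\infty^2,\qquad G=\frac{\Idyn}{\Iin}.
\]
The proofs below also apply when $x$ is restricted to a window that contains $[-l,l]$ for small $t$. An example is $|x+4\beta t|\le l+15$, which is the window of Ref.~\cite{SWQ} when $l=25$.

\begin{theorem}[Wide boxes]\label{T1}
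For $j=U,G,L$, as $l\to\infty$,
\begin{equation}
\frac{\log\Iin}{\log\log l}\to a,\qquad\frac{\log\Idyn}{\log\log l}\to2a,\qquad\frac{\log G}{\log\log l}\to a\label{law}
\end{equation}
in probability. The same limits hold with $\Iin$, $\Idyn$ and $G$ replaced by their means. In particular, for all sufficiently large $l$, both $\EE\Idyn$ and $\EE G$ are smallest for uniform perturbations and largest for Laplace perturbations.
\end{theorem}

\begin{theorem}[Fixed boxes]\label{T2}
Fix $l>0$ and $\delta>0$. For all sufficiently large $z$,
\begin{align*}
\PP(\Idyn>z)&\le\exp\big(-z^{c\log\log z}\big)&&(j=U),\\
\exp\big(-z^{1/2+\delta}\big)\le\PP(\Idyn>z)&\le\exp\big(-cz^{1/2}\big)&&(j=G),\\
\exp\big(-z^{1/4+\delta}\big)\le\PP(\Idyn>z)&\le\exp\big(-cz^{1/4}\big)&&(j=L).
\end{align*}
\end{theorem}

The law of $Z$ is invariant under reflection, so we assume $\beta>0$ in the proofs.

\subsection{Probability of a focusing pulse}

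A peak of height $h$ has probability $\exp(-O(h^{2/a}))$. We now show that the shape required in Proposition~\ref{P2} can be imposed at a cost of the same order.

\begin{lemma}\label{L2}
Let $j\in\{G,L\}$, $k\ge4$ and $0<r\le1$. There are deterministic functions $\pi_h$ and a constant $C_1$ such that, for every $R\ge2$ and all $h\ge h_0(R)$, the following statements hold.
\begin{enumerate}
\item[(a)] $\PP\big(\|Z-h^{1/a}\pi_h\|_{C^4[-R,R]}\le h^{-3}\big)\ge\exp(-C_1h^{2/a})$.
\item[(b)] If $\|Z-h^{1/a}\pi_h\|_{C^4[-R,R]}\le2h^{-3}$ and $\mathcal B\supset[-r,r]$, then at some time $0<t\le h^{-2}$,
\[
\big|u[\chi_R(1+\epsilon\eta_j)]\big|\ge ch^{2-3/k}
\]
on a subset of $[-r,r]$ of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The profile.} Fix smooth cutoffs $\vartheta_1,\vartheta_2$ with values in $[0,1]$, such that $\vartheta_n=1$ on $[-nr/4,nr/4]$ and $\operatorname{supp}\vartheta_n\subset(-nr/2,nr/2)$. Let $B\ge90/\beta$ be a large constant. Choose a nonnegative $\varphi\in C_c^\infty(-r/4,r/4)$ with $\int\varphi\le1$, such that $\varphi(y)=B(1-y^{2k})$ near zero and $\varphi(y)<B$ for $y\ne0$. Put
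\[
f_0(y)=\Big(1+\int_{-\infty}^y\varphi\Big)^{1/2},\qquad P_0=1-(\vartheta_1^2f_0^2)'/B.
\]
Outside $[-r/4,r/4]$, the function $(\vartheta_1^2f_0^2)'$ is bounded independently of $B$. For large $B$, we thus have $P_0\ge cy^{2k}$ on $[-1,1]$, and $P_0=y^{2k}$ near zero.

The functions $\hat g_h(z)=h^{-1}(1+\epsilon g_j(h^{1/a}z))$ converge to a positive multiple of $z^a$, with all derivatives, on compact subsets of $(0,\infty)$; see Appendix~\ref{appB}. Hence $p_h=\vartheta_2\,\hat g_h^{-1}(f_0)$ converges in $C_c^\infty$ to a function $p$. Since $1\le f_0^2\le2$, the norms $\|p\|_\infty$ and $\|p\|_2$ are bounded in terms of $\epsilon$ alone.

The span of the $\phi_n$ is the span of the rescaled Hermite functions, so it is dense in the Schwartz space. Approximate $p$ within $\delta_0$ in $C^{2k+1}(\R)\cap L^2(\R)$ by an element of this span. For large $h$, add a combination of $\phi_0,\dots,\phi_{2k+1}$ so that the sum $\pi_h$ has the same derivatives as $p_h$ at zero up to order $2k+1$. The linear system for this correction is triangular and invertible, and the correction is $O(\delta_0)$. The functions $\pi_h$ form a bounded subset of a fixed finite-dimensional space.

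Now $f_h=\vartheta_1\hat g_h(\pi_h)$ differs from $\vartheta_1f_0$ by $O(\delta_0)$ in $C^{2k+1}$, and their derivatives at zero agree up to order $2k+1$. By Taylor's theorem, $P_h=1-(f_h^2)'/B$ satisfies
\[
|\partial_y^n(P_h-P_0)|\lesssim\delta_0|y|^{2k-n}\qquad(n\le3).
\]
We choose $\delta_0$ after $B$, so small that $P_h\ge cy^{2k}$ on $[-1,1]$, $|f_h|\le3/2$ and $\|\pi_h-p\|_\infty+\|\pi_h-p\|_2\le1$.

\emph{Proof of (b).} The field $Z$ is positive on the support of $\vartheta_1$. Thus $f=\vartheta_1(1+\epsilon\eta_j)/h$ is smooth, and $f=f_h+O(h^{-3})$ in $C^4$. Proposition~\ref{P2} applies to $v_2=hf$.

The function $v_1=\chi_R(1+\epsilon\eta_j)$ agrees with $v_2$ on $[-r/4,r/4]$. Both are bounded by $C(1+h|\pi_h|^a)\mathbf 1_{[-R,R]}$, with $C$ depending only on $\epsilon$. Their first two derivatives are $O(h)$. The variation of their second derivatives is $O(h^{3/2})$, by Equations~\eqref{gL} and \eqref{zeros} in the Laplace case. For large $h$, both functions are therefore $(C_2h,C_2^2h^2)$-admissible with $\rho=1$, where $C_2$ depends only on $\epsilon$.

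For $t\le t_*$, the distance in Proposition~\ref{P1}(ii) is at most $C_*C_2^2/(4\beta B)$. As $C_*$ and $C_2$ do not depend on $B$, we may require from the start that
\[
\frac{C_*C_2^2}{4\beta B}+\frac4B<\frac r4.
\]
Then $|u[v_1]|=|u[v_2]|+O(h\log h)$ almost everywhere near the point supplied by Proposition~\ref{P2}. This proves (b), because $u[v_2]$ is continuous and $2-3/k>1$.

\emph{Proof of (a).} Write $\pi_h=\sum c_n\phi_n$. In Equation~\eqref{rep}, require $|\zeta_n-h^{1/a}c_n|\le h^{-4}$ for $n\le\log h$, and $|\zeta_n|\le n$ for $n>\log h$. Since $\|\phi_n\|_{C^4[-R,R]}\le C_R^{n+1}/\sqrt{n!}$, the norm in (a) is then $O_R(h^{-4})$. By independence, the probability is at least $\frac12\exp(-Ch^{2/a}-C\log^2h)$, with $C$ independent of $R$.
\end{proof}

\subsection{Derivation of the statistical laws}

Apply Lemma~\ref{L1} to $v=\chi_{l+1}(1+\epsilon\eta_j)$. Proposition~\ref{P1}(i) and (iii) show that, outside an event of probability at most $C(1+l)e^{-\Lambda}$,
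\begin{equation}
\Iin\le C\Lambda^a,\qquad
\Idyn\le\begin{cases}C\Lambda^{2a},&j=G,L,\\ \Lambda^{C/\log\log\Lambda},&j=U.\end{cases}\label{upper}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
The upper bounds follow from Equation~\eqref{upper}, with $\Lambda=cz^{1/(2a)}$ for $j=G,L$ and $\Lambda=z^{c\log\log z}$ for $j=U$. For the lower bounds, Lemma~\ref{L2} with $r=\min(1,l)$ and $R=l+2$ gives
\[
\PP\big(\Idyn>ch^{4-6/k}\big)\ge\exp(-C_1h^{2/a}).
\]
It remains to set $z=ch^{4-6/k}$ and take $k$ large in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{The initial maximum.} We use the decoupling inequality of Klein, Landau and Shucker~\cite{KLS}. For a centered stationary Gaussian sequence $(X_n)$ of unit variance, it states that finite products satisfy
\[
\Big|\EE\prod_nF_n(X_n)\Big|\le\prod_n\|F_n(X_0)\|_{L^p},\qquad p=\sum_{n\in\mathbb Z}|\EE X_0X_n|.
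\]
Applied at the integers in $[-l,l]$, it gives
\[
\PP(\Iin\le z)\le F(z)^{cl},\qquad F(z)=\PP\big(|1+\epsilon\eta_j(0)|^2\le z\big).
\]
The marginal densities are bounded, so $F(z)\lesssim\sqrt z$. For $z_0=c_0(\log l)^a$ with small $c_0$, we have $F(z_0)\le1-l^{-1/2}$. Hence $\PP(\Iin\le z)\lesssim z^3e^{-c\sqrt l}$ for $z\le z_0$ and large $l$. It follows that
\begin{equation}
\PP(\Iin>z_0)\to1,\qquad\EE\big[(\Iin)^{-2}\big]\lesssim(\log l)^{-2a}.\label{neg}
\end{equation}

\emph{Upper bounds.} Integrating the tail estimate~\eqref{upper} over $\Lambda\ge2\log l$ gives $\EE\Iin\lesssim(\log l)^a$ and $\EE[(\Idyn)^2]\le(\log l)^{4a+o(1)}$. Equation~\eqref{neg} and the Cauchy--Schwarz inequality then give $\EE G\le(\log l)^{a+o(1)}$. Markov's inequality yields the upper bounds in probability.

\emph{Lower bounds.} Continuity in $L^2$ at $t=0$ implies $\Idyn\ge\Iin$, which settles the case $j=U$. For $j=G,L$, fix $k\ge4$ and use Lemma~\ref{L2} with $r=1$. Set
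\[
\Lambda=2\log l,\qquad h^{2/a}=\frac{\log l}{4C_1}.
\]
The parameter $K$ of Lemma~\ref{L1} then equals $C_3h^2$, with $C_3$ independent of $l$ and $R$. Fix $R>C_*C_3+2$.

Choose $\lfloor\sqrt l\rfloor$ points $x_i\in[-l/2,l/2]$ with spacing $\sqrt l$. Define $Z_i$ by the first formula in Equation~\eqref{rep}, using $d\mathcal W$ on $|x'-x_i|<\sqrt l/2$ and a new independent white noise elsewhere. The $Z_i$ are independent copies of $Z$. The decay of the kernel and the Sobolev inequality give
\[
\EE\|Z-Z_i\|_{C^4[x_i-R,x_i+R]}\lesssim e^{-cl}.
\]
Each $Z_i(x_i+\cdot)$ realizes the event in Lemma~\ref{L2}(a) with probability at least $l^{-1/4}$. With probability tending to one, the hypothesis of Lemma~\ref{L2}(b) thus holds for some $Z(x_i+\cdot)$, and the conclusion of Lemma~\ref{L1} holds as well.

On this event, apply Proposition~\ref{P1}(ii) to $\chi_{l+1}(1+\epsilon\eta_j)$ and $\chi_R(\cdot-x_i)(1+\epsilon\eta_j)$. For $t\le h^{-2}$, we have $C_*Kt<R-2$. The two amplitudes therefore differ by $O(h\log h)$ almost everywhere on $[x_i-1,x_i+1]$. Consequently,
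\[
\Idyn\ge ch^{4-6/k}\ge c(\log l)^{2a-3a/k},\qquad G\ge c(\log l)^{a-3a/k}.
\]
Since $k$ is arbitrary, Equation~\eqref{law} follows. The variables are nonnegative, so the lower bounds also hold for their means.
\end{proof}

\section{Conclusions and discussion}\label{s5}

For $\beta\ne0$, the maximum intensity in a wide random box is the square of its initial value, up to a factor $(\log l)^{o(1)}$. A heavier marginal tail then increases both the absolute maximum and the relative amplification. The smaller mean amplification found for Laplace perturbations in Ref.~\cite{SWQ} cannot persist as the box widens. The parameter $\beta$, which only translates a constant box, provides the mechanism: it turns the flank of a random peak into a focusing chirp.

Theorem~\ref{T1} does not contradict the simulations at $l=25$, and we have not estimated the width at which the ordering changes. The results determine exponents rather than leading constants. They concern maxima over a time interval and do not describe the normalized intensity at the final time. The upper bounds remain valid for $\beta=0$, whereas the Gaussian and Laplace lower bounds are proved only for $\beta\ne0$.

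\appendix

\section{Weyl functions and the amplitude estimates}\label{appA}

We prove Proposition~\ref{P1}. Constants depend only on $\beta$, $\rho$ and $T$, except that they may also depend on $H$ in Section~\ref{A4}. We write $\lambda=\xi+iy$ and take $K$ large.

\subsection{Smooth data and Jost solutions}

Mollification of $v$ preserves Equation~\eqref{adm} and the hypothesis of (iii). We also mollify $\mathbf 1_{\mathcal B}$ in Equation~\eqref{chirp}. At each time, the resulting solutions converge in $L^2$, and hence almost everywhere along a subsequence. It is therefore enough to prove uniform estimates for
\begin{equation}
q_0=\chi ve^{-i\Theta},\qquad\chi\in C_c^\infty,\quad0\le\chi\le1,\quad\int|\chi'|\le4,\quad|\{0<\chi<1\}|\le1,\label{smooth}
\end{equation}
with $v$ smooth and admissible. These solutions are Schwartz functions of $x$. By translation, we work at $x=0$.

Fix $0<t\le T$, and set
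\[
\kappa=(8|\beta|+2)K,\qquad D=8\kappa t,\qquad\theta=2\lambda^2t.
\]
Let $\tilde q_0$ be $q_0$ multiplied by a smoothed indicator that equals one on $[-D,D]$ and is supported in an arbitrarily small neighborhood of this interval. The product of two smoothed indicators satisfies the conditions on $\chi$, so $\tilde q_0$ also has the form~\eqref{smooth}. Its support has length $O(K)$, and $\|\tilde q_0\|_2^2\lesssim K$. A tilde marks quantities associated with $\tilde q_0$.

The Lax pair for Equation~\eqref{NLS} is
\[
\psi_x=(-i\lambda\sigma_3+Q)\psi,\qquad\psi_t=\big(-2i\lambda^2\sigma_3+2\lambda Q+i\sigma_3(Q_x-Q^2)\big)\psi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
We recall the standard properties of its Jost solutions \cite{FT}. There is a matrix $N(\lambda;x,t)=(\mu_-,\mu_+)$, analytic for $y>0$ and continuous for $y\ge0$, such that $Ne^{-i(\lambda x+\theta)\sigma_3}$ solves both equations. Its columns satisfy $\mu_-\to\mathbf e_1$ as $x\to-\infty$ and $\mu_+\to\mathbf e_2$ as $x\to+\infty$. For large $\lambda$,
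\begin{equation}
N=\Id+\frac1{2i\lambda}\begin{pmatrix}\int_{-\infty}^x|q|^2&q\\\bar q&\int_x^\infty|q|^2\end{pmatrix}+O(\lambda^{-2}).\label{exp}
\end{equation}
The spatial equation gives
\begin{equation}
|\mu_+|^2=\exp\Big(-4y\int_x^\infty\frac{|N_{12}|^2}{|\mu_+|^2}\Big),\label{norm}
\end{equation}
and similarly for $\mu_-$. Both columns thus have length at most one, with equality for real $\lambda$.

Write $N(t)=N(\lambda;0,t)$. Let $\Psi(\lambda)$ be the transfer matrix of the time equation from $(0,0)$ to $(0,t)$. It is entire, has determinant one and is unitary for real $\lambda$. Moreover,
\begin{equation}
N(t)=\Psi N(0)e^{i\theta\sigma_3}.\label{evol}
\end{equation}

On the real axis, $|\mu_+-\mathbf e_2|^2=2\operatorname{Re}(1-N_{22})$, and likewise for $\mu_-$. Cauchy's theorem and Equation~\eqref{exp} give
\begin{equation}
\int_\R\big(|\mu_--\mathbf e_1|^2+|\mu_+-\mathbf e_2|^2\big)d\lambda=\pi\|q_0\|_2^2,\qquad\mathrm{p.v.}\!\int_\R(N_{12}+\overline{N_{21}})\,d\lambda=-\pi q.\label{planch}
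\end{equation}
Let $b(\lambda)$ be the inner product $\mu_-^*\mu_+$ at $(0,0)$, so that $|b|\le1$. By Equation~\eqref{evol}, the inner product at $(0,t)$ is $be^{-2i\theta}$. It also equals $N_{12}+\overline{N_{21}}+(\mu_--\mathbf e_1)^*(\mu_+-\mathbf e_2)$. Therefore
\begin{equation}
\Big|q(0,t)+\frac1\pi\,\mathrm{p.v.}\!\int_\R be^{-2i\theta}d\lambda\Big|\le\frac12\|q_0\|_2^2.\label{trace}
\end{equation}
This argument is in the spirit of the trace formula of Deift and Trubowitz~\cite{DT}. For $b=0$, it gives the known amplitude bound for multisolitons \cite{GGJ}.

\subsection{Weyl functions of the initial data}

Define $m_+=N_{12}(0)/N_{22}(0)$ and $m_-=N_{21}(0)/N_{11}(0)$. Let $\Gamma$ be the graph of
\[
\gamma(\xi)=\begin{cases}\kappa-|\xi|+1/\kappa,&|\xi|\le\kappa,\\1/|\xi|,&|\xi|\ge\kappa,\end{cases}
\]
oriented from left to right. In $\Omega=\{y\ge\gamma(\xi)\}$, we have $|\lambda|\ge\kappa/2$ and $y\ge1/(2|\lambda|)$.

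\begin{lemma}\label{L3}
For $\lambda\in\Omega$,
\begin{equation}
|m_\pm|+|\tilde m_\pm|\lesssim\frac H{|\lambda|},\qquad|m_\pm-\tilde m_\pm|\lesssim\frac{He^{-yD}}{|\lambda|},\qquad|\tilde N_{11}(0)|,\ |\tilde N_{22}(0)|\ge c.\label{weyl}
\end{equation}
The bound on $\tilde m_\pm$ extends to all $\lambda$ with $y\ge0$ and $|\lambda|\ge\kappa/2$. If $m$ is any of these four Weyl functions, then for either sign and every $R>\kappa$,
\begin{equation}
\Big|\int_{\Gamma\cap\{\kappa\le|\xi|\le R\}}me^{\pm2i\theta}d\lambda\Big|\lesssim H\log K.\label{osc}
\end{equation}
\end{lemma}

\begin{proof}
The map $q_0(x)\mapsto\overline{q_0(-x)}$ preserves the form~\eqref{smooth} and exchanges $m_+$ and $m_-$. We thus consider $m(x)=(N_{12}/N_{22})(\lambda;x,0)$. It vanishes to the right of the support of $q_0$ and solves
\begin{equation}
m'=-2i\lambda m+q_0+\bar q_0m^2.\label{ric}
\end{equation}

\emph{An approximate solution.} Put $p=2i(\lambda-\beta v^2)$, so that $|p|$ is comparable to $|\lambda|$, and define
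\[
\nu_1=\frac vp,\qquad\nu_2=-\frac{\nu_1'}p,\qquad\nu_3=\frac{v\nu_1^2-\nu_2'}p,\qquad\nu=\nu_1+\nu_2+\nu_3,\qquad n=\chi e^{-i\Theta}\nu.
\]
The residual $r=n'+2i\lambda n-q_0-\bar q_0n^2$ satisfies
\[
e^{i\Theta}r=\chi'\nu+\chi\big(\nu_3'-v(\nu^2-\nu_1^2)\big)+\chi(1-\chi^2)v\nu^2.
\]
Equation~\eqref{adm} gives $|p'|\lesssim K^{7/6}$, $|p''|\lesssim K^{4/3}$ and $|p'''|\lesssim K^{4/3}+K^{1/2}|v'''|$. Since $|\lambda|\ge K$, it follows that
\begin{gather*}
|\nu_2|+|\nu_3|\lesssim\frac{K^{2/3}}{|\lambda|^2},\qquad|\nu|\lesssim\frac{1+|v|}{|\lambda|},\qquad\Big|\nu-\frac v{2i\lambda}\Big|\lesssim\frac{HK}{|\lambda|^2},\\
|\nu_3'|+|v(\nu^2-\nu_1^2)|\lesssim\frac{K(1+v^2)+|v'''|}{|\lambda|^3}.
\end{gather*}
Using the last two conditions in Equation~\eqref{adm}, we conclude that
\begin{equation}
r=\frac{\chi've^{-i\Theta}}{2i\lambda}+r_1,\qquad\sup_x\int_x^{x+|\lambda|}|r_1|\lesssim\frac{HK}{|\lambda|^2}.\label{res}
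\end{equation}

\emph{The error.} The difference $E=m-n$ satisfies
\begin{equation}
E(x)=\int_x^\infty\mathcal G(x,x')r(x')\,dx',\qquad\mathcal G(x,x')=\exp\int_x^{x'}\big(2i\lambda-\bar q_0(m+n)\big).\label{duh}
\end{equation}
Equation~\eqref{ric} implies
\[
2\operatorname{Re}(\bar q_0m)=\big(\log(1+|m|^2)\big)'-\frac{4y|m|^2}{1+|m|^2}.
\]
The same identity holds for $n$ up to an error of size at most $2|n||r|$. With $\Delta=x'-x$, we have $\int_x^{x'}|n||r|\lesssim K^{-1}(1+\Delta/|\lambda|)$, which is at most $1+y\Delta/2$ in $\Omega$. As long as $|m|\le1/4$ on $[x,\infty)$, these relations give
\begin{equation}
|\mathcal G(x,x')|\lesssim e^{-y\Delta}.\label{ker}
\end{equation}
Equations~\eqref{res}--\eqref{ker} yield $|m(x)|\lesssim H/|\lambda|\le K^{-1/2}$. By continuity, this bound holds for all $x$. For $\tilde q_0$, the residual is supported in an interval of length $O(|\lambda|)$, so the argument needs no lower bound on $y\ge0$.

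On $[0,D]$, the functions $m$ and $\tilde m$ solve the same equation. The proof of Equation~\eqref{ker}, with $\tilde m$ in place of $n$, gives the second estimate in Equation~\eqref{weyl}. For the third, the bound on $\nu$ and Equation~\eqref{duh} give
\[
y\int_0^\infty|\tilde n|^2\lesssim\frac1{|\lambda|}\int_0^{D+1}(1+v^2)\lesssim1,\qquad y\int_0^\infty|\tilde E|^2\lesssim\|\tilde E\|_\infty\int|\tilde r|\lesssim1.
\]
Equation~\eqref{norm} then bounds $|\tilde\mu_+|$, and hence $|\tilde N_{22}(0)|$, from below.

\emph{The oscillatory integral.} On $\Gamma\cap\{|\xi|\ge\kappa\}$,
\[
m(0)=\frac1{2i\lambda}\Big(q_0(0)+\int_0^\infty\mathcal G(0,x)\chi've^{-i\Theta}dx\Big)+O\Big(\frac{HK}{|\lambda|^2}\Big).
\]
The remainder has integral $O(H)$. We also have $|\mathcal G(0,x)-e^{2i\lambda x}|\lesssim e^{-x/|\xi|}\min(1,H^2x/|\xi|)$ and
\[
\int_0^\infty e^{-x/\xi}\min(1,H^2x/\xi)\frac{d\xi}\xi\lesssim1+\log H.
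\]
Since $|e^{\pm2i\theta}|\le e^{8T}$, we may replace $\mathcal G(0,x)$ by $e^{2i\lambda x}$ at a cost $O(H\log K)$. It remains to bound the integral of $e^{2i\lambda x\pm2i\theta}/\lambda$ uniformly in $x\ge0$. Moving the contour to the real axis costs $O(1)$. There we use the Stein--Wainger inequality \cite{SW}: for a real polynomial $\mathcal P$, the integral of $e^{i\mathcal P(\xi)}/\xi$ over $\kappa\le|\xi|\le R$ is bounded in terms of the degree alone.
\end{proof}

\subsection{Comparison with truncated data}

We first bound $\tilde q$. On the real axis, $\tilde b=\overline{\tilde N_{11}(0)}\,\tilde N_{22}(0)\,(\tilde m_++\overline{\tilde m_-})$ for $|\xi|\ge\kappa$. By Equations~\eqref{planch} and \eqref{weyl}, replacing the prefactor by one causes an $L^1$ error $O(K^{1/2}\cdot HK^{-1/2})=O(H)$. Cauchy's theorem transfers Equation~\eqref{osc} for $\tilde m_\pm$ to the real axis. The interval $|\xi|\le\kappa$ contributes at most $2\kappa$. Thus Equation~\eqref{trace} gives
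\begin{equation}
|\tilde q(0,t)|\lesssim K.\label{loc1}
\end{equation}

To compare $q$ with $\tilde q$, define in $\Omega$
\[
M=N(t)\operatorname{diag}\big(N_{11}(0),N_{22}(0)\big)^{-1},\qquad
J=\begin{pmatrix}1&m_+e^{-2i\theta}\\m_-e^{2i\theta}&1\end{pmatrix}.
\]
Equation~\eqref{evol} becomes
\begin{equation}
M=\Psi e^{i\theta\sigma_3}J,\qquad\det M=1-m_+m_-.\label{MJ}
\end{equation}
Set $Y=M$ above $\Gamma$, $Y=\Psi e^{i\theta\sigma_3}$ between $\bar\Gamma$ and $\Gamma$, and $Y(\lambda)=\sigma_2\overline{Y(\bar\lambda)}\sigma_2$ below $\bar\Gamma$. The middle expression has the same reflection symmetry. Orient $\Sigma=\Gamma\cup\bar\Gamma$ with the outer regions on the positive side. Then $Y_+=Y_-J$ on $\Gamma$, and the jump on $\bar\Gamma$ is obtained by reflection. Since $\operatorname{Im}\theta$ is bounded in the middle region, Equations~\eqref{exp} and \eqref{evol} give $Y=\Id+O(1/\lambda)$ in all three regions.

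We denote the Cauchy integral over $\Sigma$ by $\mathcal C$. Its boundary values are bounded operators on $L^2$ of an Ahlfors regular contour, with norm controlled by the regularity constant \cite{David}. Here $\Sigma$ consists of two graphs with Lipschitz constant at most one, so the bound is absolute.

The matrix $F=Y\tilde Y^{-1}$ has the jump $F_+=F_-(\Id+W)$, where on $\Gamma$
\[
W=\tilde M\tilde J^{-1}(J-\tilde J)\tilde M^{-1}.
\]
By Lemma~\ref{L3}, $\tilde M$ and $\tilde M^{-1}$ are uniformly bounded. The product $\tilde J^{-1}(J-\tilde J)$ is the conjugate by $e^{-i\theta\sigma_3}$ of a matrix of size $O(He^{-yD}/|\lambda|)$. Our choice of $D$ gives
\[
|W|\lesssim e^{8t|\xi|y-yD}\frac H{|\lambda|}\lesssim\frac H{|\lambda|},\qquad\|W\|_\infty\lesssim K^{-1/2},\qquad\|W\|_2\lesssim1.
\]
The representation $F=\Id+\mathcal C(F_-W)$ now implies $\|F_--\Id\|_2\lesssim1$ for large $K$. Also, $W\in L^1$ by Equation~\eqref{exp}, because $q_0(0)=\tilde q_0(0)$. Letting $\lambda\to i\infty$, we obtain
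\[
q(0,t)-\tilde q(0,t)=-\frac1\pi\int_\Sigma(F_-W)_{12}\,d\lambda=-\frac1\pi\int_\Sigma W_{12}\,d\lambda+O(1).
\]
The part $|\xi|\le\kappa$ contributes $O(H)$. On the rest of $\Gamma$,
\[
W=J-\tilde J+O\Big(\frac H{|\lambda|}|\tilde M-\Id|+\frac{H^2}{|\lambda|^2}\Big).
\]
Equation~\eqref{planch} bounds the Hardy space norms of $\tilde N(t)-\Id$ and $\tilde N(0)-\Id$ by $CK^{1/2}$. Arc length on $\Gamma$ is a Carleson measure, so $\|\tilde M-\Id\|_{L^2(\Gamma)}\lesssim K^{1/2}$. The error term thus has integral $O(H)$. Equation~\eqref{osc} controls $J-\tilde J$, and $\bar\Gamma$ is treated by symmetry. Hence
\begin{equation}
|q(0,t)-\tilde q(0,t)|\lesssim H\log K.\label{loc2}
\end{equation}
Equations~\eqref{loc1} and \eqref{loc2} prove (i). Two data that agree near $[-D,D]$ have the same truncation, so Equation~\eqref{loc2} also proves (ii).

\subsection{Data of bounded variation}\label{A4}

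We now prove (iii), using a contour closer to the origin. The measure $d\varsigma=(1+|q_0'|)\,dx$ gives mass $O(V)$ to every unit interval. Let $A=C_4V$, with $C_4\ge8H$ sufficiently large, and put
\[
\gamma_1(\xi)=8H\min(1,A/|\xi|).
\]
Let $\Gamma_1$ be the graph of $\gamma_1$, and let $\Omega_1=\{y\ge\gamma_1(\xi)\}$.

\emph{Smallness of the Weyl functions.} We claim that $|m_\pm|\le1/4$ in $\Omega_1$. For $y\ge8H$, this follows directly from the integral form of Equation~\eqref{ric}. For $|\xi|\ge A$, set
\[
\mathcal E=m-\frac{q_0-\bar q_0m^2}{2i\lambda}.
\]
Differentiation gives
\[
\mathcal E'=-2i\lambda\mathcal E-\frac{q_0'-\bar q_0'm^2}{2i\lambda}+\frac{|q_0|^2m+\bar q_0^2m^3}{i\lambda}.
\]
While $|m|\le1/4$, we have $m=\mathcal E+O(1/|\lambda|)$. With $\Delta=x'-x$, it follows that
\begin{equation}
\mathcal E(x)=\mathcal E_0(x)+O\Big(\frac1{|\lambda|}\int_x^\infty e^{-y\Delta}\Big(|\mathcal E|^2+\frac1{|\lambda|}\Big)d\varsigma\Big),\label{nf}
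\end{equation}
where
\[
\mathcal E_0(x)=\frac1{2i\lambda}\int_x^\infty\mathcal G_0\,q_0'(x')\,dx',\qquad\mathcal G_0=\exp\Big(2i\lambda\Delta+\frac i\lambda\int_x^{x'}|q_0|^2\Big),\qquad|\mathcal G_0|\le e^{-y\Delta}.
\]
In this region,
\begin{equation}
\frac1{|\lambda|}\int_x^\infty e^{-y\Delta}d\varsigma\lesssim\frac{V(1+1/y)}{|\lambda|}\lesssim\frac1{C_4}.\label{small}
\end{equation}
A continuity argument proves the claim. Thus $M$, $J$ and $Y$ can be defined with $\Gamma_1$ in place of $\Gamma$.

\emph{A bound on $Y$.} In $\mathcal S=\{0\le y\le2\gamma_1(\xi)\}$, we have $|\operatorname{Im}\theta|\lesssim V$. The function $\log\|\Psi\|$ is subharmonic, vanishes on the real axis and has a finite supremum $U_*$ on $\mathcal S$. For $\xi+iy\in\Gamma_1$, the rectangle $[\xi-y/4,\xi+y/4]\times[0,3y/2]$ lies in $\mathcal S$. All these rectangles have the same shape. The two-constants theorem therefore gives $\log\|\Psi\|\le\alpha U_*$ on $\Gamma_1$, with an absolute constant $\alpha<1$. The maximum principle extends this bound to $\mathcal S\setminus\Omega_1$.

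Equation~\eqref{MJ} gives $\log\|M\|\le\alpha U_*+CV$ on $\Gamma_1$, and hence throughout $\Omega_1$, where $M$ is bounded and analytic. Using Equation~\eqref{MJ} again on $\mathcal S\cap\Omega_1$, we find $U_*\le\alpha U_*+CV$. Thus $U_*\lesssim V$ and $|Y|\le e^{CV}$.

\emph{Integrals of the Weyl functions.} We next prove that, for $m=m_\pm$ and every $R>0$,
\begin{equation}
\|m\|_{L^2(\Gamma_1)}^2+\Big|\int_{\Gamma_1\cap\{|\xi|\le R\}}me^{\pm2i\theta}d\lambda\Big|\le e^{CV}\log K.\label{BV}
\end{equation}
The part $|\xi|\le A$ contributes at most $e^{CV}$. The part $|\xi|\ge\max(\kappa,A)$ lies in $\Omega$ and is controlled by Lemma~\ref{L3}, after moving the oscillatory integral to $\Gamma$. The remainder consists of $O(\log K)$ arcs, each contained in a set $\{R_0\le\pm\xi\le2R_0\}$ with $R_0\ge A$.

On such an arc, $y\ge4/R_0$. The supremum and the variation in $\xi$ of $\lambda^{-1}\mathcal G_0e^{-2i\xi\Delta}$ are $O(R_0^{-1}e^{-\Delta/R_0})$. Integration by parts in $\xi$ gives, for the norm on this arc,
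\[
\|\mathcal E_0(x)\|_{L^2}^2\lesssim R_0^{-2}\iint e^{-(\Delta+\Delta')/R_0}\min\big(R_0,|\Delta-\Delta'|^{-1}\big)\,d\varsigma\,d\varsigma\lesssim V^2.
\]
Equations~\eqref{nf} and \eqref{small}, with Minkowski's inequality, then yield
\[
\sup_x\|\mathcal E(x)\|_{L^2}\lesssim V,\qquad\|m(0)\|_{L^2}\lesssim V,\qquad\|m(0)-\mathcal E_0(0)\|_{L^1}\lesssim V^2.
\]

It remains to integrate $\mathcal E_0(0)e^{\pm2i\theta}$. The product $\xi y$ is constant on the arc. Hence $e^{\pm2i\theta}d\lambda$ equals $e^{\pm4i\xi^2t}d\xi$ times a factor whose supremum and variation are at most $e^{CV}$. Over any subinterval, the integral of $e^{i(2\xi x\pm4\xi^2t)}$ is at most $R_0$ in modulus. For $x\ge1$, it is $O((R_0/x)^{1/2})$ by van der Corput's lemma: we use the second derivative when $x\le16R_0t$, and the first derivative otherwise. The contribution of the arc is therefore at most
\[
e^{CV}\Big(\varsigma([0,1])+\int_1^\infty(R_0x)^{-1/2}e^{-x/R_0}d\varsigma\Big)\lesssim Ve^{CV}.
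\]
This proves Equation~\eqref{BV}.

\emph{Reconstruction.} On $\Gamma_1\cup\bar\Gamma_1$, we have $Y=\Id+\mathcal C(Y_-(J-\Id))$. The bound on $Y$ gives $\|Y_--\Id\|_2\le e^{CV}\|J-\Id\|_2$. Thus the $L^1$ norm of $(Y_--\Id)(J-\Id)$ is at most $e^{CV}\log K$. We evaluate
\[
q(0,t)=2i\lim_{R\to\infty}iR\,Y_{12}(iR).
\]
In the term linear in $J-\Id$, the kernel $iR/(\lambda-iR)$ differs from $-\mathbf 1_{\{|\xi|\le R\}}$ by $O(\min(|\lambda|/R,R/|\lambda|))$. Since $|J-\Id|\le e^{CV}/|\lambda|$ for large $\lambda$, this difference contributes at most $e^{CV}$ in the limit. Equation~\eqref{BV} now gives $|q(0,t)|\le e^{CV}\log K$, which proves (iii).

\section{Estimates for the random perturbations}\label{appB}

The derivatives of $g_U$ are bounded. For $z\ne0$, we have $\sqrt2\,g_L'(z)=\Phi'(z)/(1-\Phi(|z|))$. This ratio has the expansion $|z|+|z|^{-1}+\cdots$ at infinity, which may be differentiated term by term. Hence
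\begin{equation}
|g_L^{(n)}(z)|\lesssim(1+|z|)^{2-n}\qquad(z\ne0,\ 0\le n\le3),\label{gL}
\end{equation}
and $h^{-1}g_L(h^{1/2}z)\to z^2/(2\sqrt2)$ with all derivatives on compact subsets of $(0,\infty)$.

At zero, $g_L'$ is continuous and $g_L''$ has a finite jump. The jump of $\eta_L''$ at a zero of $Z$ is thus $O(Z'^2)$. The analytic function $Z$ has finitely many zeros in a unit interval $\mathcal I$, and $Z'$ vanishes between consecutive zeros. Therefore
\begin{equation}
\sum_{x\in\mathcal I,\ Z(x)=0}Z'(x)^2\le\sup_{\mathcal I}Z'^2+2\int_{\mathcal I}|Z'Z''|.\label{zeros}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L1}]
Expand $Z(i+\cdot)$ as in Equation~\eqref{rep}, for each integer $|i|\le l+2$. Outside an event of probability $O((1+l)e^{-\Lambda})$, all the coefficients satisfy $|\zeta_n|\le2\sqrt{\Lambda+n}$. In particular,
\[
\|Z\|_{C^3[-l-1,l+1]}\lesssim\Lambda^{1/2}.
\]
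For $p=2,4$, Young's inequality shows that $\|Z\|_{L^p[i,i+K+1]}$ is a Lipschitz function of the white noise, with an absolute Lipschitz constant. Its mean is $O(K^{1/p})$. By Gaussian concentration, outside a further event of probability $O((1+l)e^{-\Lambda})$,
\[
\int_i^{i+K+1}|Z|^p\lesssim K+\Lambda^{p/2}\qquad(|i|\le l+2).
\]
This gives the last condition in Equation~\eqref{adm} for $j=G,L$. For $j=U$, that condition follows from boundedness.

For $j=G$, the function $v$ and its first three derivatives are $O(\Lambda^{1/2})$. For $j=U,L$, the chain rule and Equations~\eqref{gL} and \eqref{zeros} give
\[
|v|\lesssim\Lambda^{a/2},\qquad|v'|+|v''|\lesssim\Lambda,\qquad\operatorname{Var}_{[x,x+1]}v''\lesssim\Lambda^{3/2}.
\]
Thus $v$ is admissible in all three cases when $\Lambda$ is large.

Finally, truncate the expansion of $Z(i+\cdot)$ at degree $d=\lceil C\log\Lambda/\log\log\Lambda\rceil$, and call the result $Z_d$. For large $C$, the factor $1/\sqrt{n!}$ makes the remainder smaller than $1/\Lambda$ in $C^1[0,1]$. The function $Z_d$ is a Gaussian times a polynomial of degree at most $d$, so it has at most $d+2$ intervals of monotonicity. Since $g_U$ is bounded and increasing, $g_U(Z_d)$ has variation $O(d)$. The derivatives of $g_U(Z(i+\cdot))$ and $g_U(Z_d)$ differ by $O(\Lambda^{-1/2})$ on $[0,1]$. This proves the variation bound.
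\end{proof}

\end{document}
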